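# A short proof of stable oscillations in the kinetic mean-field FitzHugh–Nagumo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luçon and Poquet proved that the kinetic mean-field FitzHugh–Nagumo equation has an exponentially stable periodic solution when the local dynamics is slow. Their proof constructs an invariant manifold by a graph transform. We give a short proof based on one monotonicity formula for pairs of solutions, applied backwards from a time at which their phases agree. The proof also removes the moment assumption, gives an asymptotic phase, and makes the radius of attraction and the stability constant independent of the small parameter.

## 1. Introduction

Fix $a\in\mathbb R$ and $b,c,K,\sigma>0$, and put $\phi(x)=x-x^3/3$. For $\delta>0$ consider

$$
\begin{aligned}
dX_t&=\delta\,(\phi(X_t)-Y_t)\,dt-K(X_t-\mathbf EX_t)\,dt+\sqrt2\,\sigma\,dB_t,\\
dY_t&=\tfrac{\delta}{c}\,(X_t+a-bY_t)\,dt .
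\end{aligned}\tag{1}
$$

The laws $\mu_t$ of $(X_t,Y_t)$ solve the nonlinear Fokker–Planck equation

$$
\partial_t\mu=\sigma^2\partial_x^2\mu-\partial_x\Big(\big[\delta(\phi(x)-y)-K\big(x-\textstyle\int x\,d\mu\big)\big]\mu\Big)-\tfrac\delta c\,\partial_y\big((x+a-by)\mu\big).
$$

As in [LP21a], a *solution* means such a family of laws. We write $\mathcal P_2$ for the laws on $\mathbb R^2$ with finite second moment, equipped with the Wasserstein distance $W_2$.

Put $u=\sigma^2/K$ and
$$F(x,y)=\big(\phi(x)-ux-y,\ (x+a-by)/c\big).$$
We assume that $\dot z=F(z)$ has a stable limit cycle, in the sense used in [LP21a, §3.1]:

**(H)** The equation $\dot z=F(z)$ has a nonconstant periodic solution $\gamma$, of least period $T$, with Floquet multipliers $1$ and $e^{-\lambda T}$, where $\lambda>0$.

Set $\kappa_*=\min(\lambda,b/c)$. The *Gaussian cycle* is

$$
\mathcal G_\delta=\{\mathcal N(\gamma(\theta),\Gamma_\delta):\theta\in\mathbb R\},\qquad
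\Gamma_\delta=u\begin{pmatrix}1&\frac{\delta}{Kc+b\delta}\\[2pt] \frac{\delta}{Kc+b\delta}&\frac{\delta}{b(Kc+b\delta)}\end{pmatrix}.
$$

**Theorem.** *Assume (H). There are $\delta_c,C>0$ with the following properties.*

1. *For $0<\delta\le\delta_c$ there is a nonconstant periodic solution $\nu$, with least period within $C$ of $T/\delta$, such that*
$$\sup_t\operatorname{dist}_{W_2}(\nu_t,\mathcal G_\delta)\le C\delta .$$
2. *Let $\mathcal C_\delta=\{\nu_t:t\in\mathbb R\}$. For each $\kappa\in(0,\kappa_*)$ there is $\varepsilon_\kappa\in(0,\delta_c]$ such that the following holds. If $\delta\le\varepsilon_\kappa$, $\mu_0\in\mathcal P_2$ and $\operatorname{dist}_{W_2}(\mu_0,\mathcal C_\delta)\le\varepsilon_\kappa$, then for some $h\in\mathbb R$ and all $t\ge0$,*
$$W_2(\mu_t,\nu_{t+h})\le C e^{-\kappa\delta t}\operatorname{dist}_{W_2}(\mu_0,\mathcal C_\delta).$$

### Previous results

The main theorem of Luçon and Poquet [LP21a] gives a periodic solution within $O(\delta)$ of $\mathcal G_\delta$, together with the estimate
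$$\operatorname{dist}_{W_2}(\mu_t,\mathcal C_\delta)\le C(\delta)e^{-\lambda(\delta)t}\operatorname{dist}_{W_2}(\mu_0,\mathcal C_\delta).$$
There $\mu_0$ must have sixth moment at most $C_1$ and lie within $C_2\delta$ of $\mathcal C_\delta$, and $C(\delta)\to\infty$ as $\delta\to0$.

That theorem follows from ours for $\delta\le\varepsilon_\kappa$, with any $C_1$, $C_2=1$, $C(\delta)=C$ and $\lambda(\delta)=\kappa\delta$. Letting $\kappa\uparrow\kappa_*$ slowly as $\delta\to0$ gives $\lambda(\delta)/\delta\to\kappa_*$. This is the limiting rate of [LP21a], whose contraction estimate is written in the slow time $\delta t$.

I know of no other proof for (1). Periodic McKean–Vlasov dynamics go back to Scheutzow [Sc86]. The paper [LP20] treats noise and interaction acting on both variables. The later paper [LP21b] obtains a periodic solution and a smooth asymptotic phase from the invariant manifold theory of Bates, Lu and Zeng. It requires bounded local dynamics and nondegenerate noise, so it does not cover (1).

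### What is new

The proof in [LP21a] builds a space of closed curves in $\mathcal P_2$ subject to five constraints. It then shows that the flow preserves this space and contracts it in a $\delta$-dependent metric.

We replace that construction by Lemma 3. If $\psi_t$ is the phase difference of two solutions and $N_t$ is their distance in all other directions, then
$$e^{2\kappa t}(N_t^2-\psi_t^2)\quad\text{and}\quad e^{2\kappa t}(N_t^2-2\psi_t^2)\quad\text{are nonincreasing.}$$
Hence two solutions whose phases agree at time $\tau$ converge exponentially on $[0,\tau]$. Phases can always be made to agree at time $\tau$ by shifting one solution in time. Comparing a solution with its own shifts gives existence, and comparing it with shifts of $\nu$ gives stability.

The splitting into mean and fluctuation, the synchronous coupling with a Gaussian process, and the use of a Floquet frame come from [LP21a]. Monotone indefinite quadratic forms are a classical tool, used by R. A. Smith [Sm80] and in the cone condition for inertial manifolds [MS88].

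We use no lemma from these papers. Beyond elementary analysis, probability and ODE theory, we need only that optimal couplings exist and that $(\mathcal P_2,W_2)$ is complete [V09, Theorems 4.1 and 6.18].

## 2. Setting

From now on we use the slow time $\delta t$, again called $t$, and put $k=K/\delta\ge2$. With a new Brownian motion, (1) becomes

$$
dX=\big(\phi(X)-Y-k(X-\mathbf EX)\big)dt+\sqrt{2uk}\,dB,\qquad c\,\dot Y=X+a-bY. \tag{2}
$$

Constants $C$ depend only on $a,b,c,K,\sigma$ and $\gamma$, never on $k$ or $\kappa$. We drop the index $\delta$ and write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. For two objects $f,f'$ we write $\Delta f=f-f'$.

Give $\mathbb R^2$ the norm $|(x,y)|^2=x^2+cy^2$. The associated Wasserstein distance $W$ is equivalent to $W_2$, so it suffices to prove the theorem for $W$.

For $Z=(X,Y)$ with law $\mu$, let $m=(x,y)$ be its mean, and let $\tilde\mu$ be the law of $(\xi,\eta)=Z-m$. With $q=\mathcal N(0,\Gamma)$, expanding the square gives

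$$
W(\mu,\mu')^2=|\Delta m|^2+W(\tilde\mu,\tilde\mu')^2,\qquad
\operatorname{dist}(\mu,\mathcal G)^2=\operatorname{dist}(m,\gamma)^2+W(\tilde\mu,q)^2. \tag{3}
$$

### The cubic term and well-posedness

For real $X,X'$,

$$
\phi(X)-\phi(X')=(1-Q)\,\Delta X,\qquad Q=\tfrac13(X^2+XX'+X'^2)\ge\tfrac1{12}(\Delta X)^2. \tag{4}
$$

Suppose that $\dot w=\phi(A+w)-\phi(A)-kw+R$, where $A$ and $R$ are continuous functions of time. Then $\dot w=-(k-1+Q)w+R$ with $Q\ge w^2/12$. Since $4w^3R-w^6/3\le12R^2$, we obtain

$$
|w_t|\le|w_0|+\int_0^te^{-(k-1)(t-s)}|R_s|\,ds,\qquad
w_t^4\le w_0^4+12\int_0^te^{-(k-1)(t-s)}R_s^2\,ds. \tag{5}
$$

**Lemma 1.** *For $Z_0\in L^2$ independent of $B$, equation (2) has a unique solution with continuous mean. It satisfies $\sup_{s\le t}|Z_s|\in L^2$, and $\sup_{s\le t}|X_s|\in L^4$ if $X_0\in L^4$. Two solutions driven by the same $B$ satisfy*

$$
\mathbf E|\Delta Z_t|^2+\tfrac16\int_0^t\mathbf E(\Delta X_s)^4\,ds\le e^{2t}\,\mathbf E|\Delta Z_0|^2. \tag{6}
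$$

*Proof.* Replace $\mathbf EX_t$ in (2) by a given continuous function $x_t$. Put $A=\sqrt{2uk}\,B$ and $w=X-A$. Then $(w,Y)$ solves a locally Lipschitz ODE path by path, and (5) applies with $R=\phi(A)+k(x-A)-Y$. The first bound in (5), the linear equation for $Y$ and Gronwall's lemma give global existence and the $L^2$ claim. The second bound then gives the $L^4$ claim.

For two inputs $x,x'$, the terms $\Delta X\Delta Y$ cancel in our norm, and (4) gives
$$\tfrac12\tfrac{d}{dt}|\Delta Z|^2\le(\Delta X)^2-\tfrac1{12}(\Delta X)^4-k\,\Delta X(\Delta X-\Delta x).$$
The right side is at most $\frac k2(\Delta x)^2$. For equal initial data this gives $|\mathbf E\Delta X_t|^2\le k\int_0^t(\Delta x_s)^2ds$. So the map $x\mapsto\mathbf EX$ has a unique fixed point, by Picard iteration.

For two solutions of (2), the last term of the display has expectation $-k\operatorname{Var}(\Delta X)\le0$. Multiplying by $e^{-2t}$, integrating and taking expectations gives (6). ∎

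Thus the laws form a continuous semiflow on $\mathcal P_2$, and $W(\mu_t,\mu'_t)\le e^tW(\mu_0,\mu_0')$. When $X_0\in L^4$, dominated convergence shows that $\|X_t\|_4$ is continuous, and it justifies the differentiations of expectations below. In that case (2) splits into

$$
\dot m=F(m)+(r,0),\qquad r=r(\mu):=-x\,(\mathbf E\xi^2-u)-\tfrac13\mathbf E\xi^3, \tag{7}
$$

$$
d\xi=\big(\phi(X)-\mathbf E\phi(X)-\eta-k\xi\big)dt+\sqrt{2uk}\,dB,\qquad c\,\dot\eta=\xi-b\eta. \tag{8}
$$

### Coordinates near the cycle

By (H), the linear equation $\dot z=DF(\gamma)z$ has independent solutions $\dot\gamma(t)$ and $e^{-\lambda t}\beta(t)$, where $\beta$ is $T$-periodic. By the inverse function theorem and compactness, for small $\rho_0$ the map
$$\Psi(\theta,\rho)=\gamma(\theta)+\rho\,\beta(\theta)$$
is a bi-Lipschitz diffeomorphism from $(\mathbb R/T\mathbb Z)\times[-\rho_0,\rho_0]$ onto a neighbourhood $\mathcal A$ of the cycle.

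Since $\dot\beta-\lambda\beta=DF(\gamma)\beta$, the differential $D\Psi$ sends $(1,-\lambda\rho)$ to $F(\gamma)+\rho\,DF(\gamma)\beta$. This differs from $F(\Psi)$ by $\rho^2$ times a smooth function. So, while $m=\Psi(\theta,\rho)$ lies in $\mathcal A$, equation (7) reads

$$
(\dot\theta,\dot\rho)=(1,-\lambda\rho)+\rho^2\,G(\theta,\rho)+r\,H(\theta,\rho). \tag{9}
$$

Here $G$ and $H$ are smooth and $T$-periodic in $\theta$, hence bounded and Lipschitz. Decrease $\rho_0$ so that the second component of $\rho\,G$ is at most $\lambda/2$.

A *phase* of a solution is any continuous real-valued lift of $\theta_t$. For laws with means in $\mathcal A$, define the pseudometric $N$ by
$$N(\mu,\mu')^2=(\Delta\rho)^2+W(\tilde\mu,\tilde\mu')^2 .$$
By (3),

$$
C^{-1}\,W(\mu,\mu')\le N(\mu,\mu')+\operatorname{dist}(\Delta\theta,T\mathbb Z)\le C\,W(\mu,\mu'). \tag{10}
$$

Fix $\varepsilon_0\in(0,1]$ such that $\mathcal A$ contains all points within $\varepsilon_0$ of the cycle. Fix $M$ such that $\|x+\zeta\|_4\le M$ whenever $(x,y)\in\mathcal A$ and $\zeta\sim\mathcal N(0,u)$. For $\varepsilon\le\varepsilon_0$ put
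$$\mathcal U_\varepsilon=\{\mu:\ \operatorname{dist}(\mu,\mathcal G)\le\varepsilon,\ \|X\|_4\le8M\}.$$
On this set $N\le C$ and $|\rho|\le C\varepsilon$.

For any coupling of $\mu,\mu'\in\mathcal U_\varepsilon$, the Cauchy–Schwarz inequality gives
$$|\mathbf E\xi^2-\mathbf E\xi'^2|+|\mathbf E\xi^3-\mathbf E\xi'^3|\le C\|\Delta\xi\|_2 .$$
Taking $\mu'\in\mathcal G$ shows that $|\mathbf E\xi^2-u|+|\mathbf E\xi^3|\le C\,W(\tilde\mu,q)\le C\varepsilon$. Therefore, on $\mathcal U_\varepsilon$,

$$
|r|\le C\,W(\tilde\mu,q),\qquad |\Delta r|\le C\big(\varepsilon|\Delta x|+\|\Delta\xi\|_2\big). \tag{11}
$$

## 3. Solutions stay near the Gaussian cycle

**Lemma 2.** *Suppose that $\|X_0\|_4\le5M$ and that $d:=\operatorname{dist}(\mu_0,\mathcal G)+1/k$ is small enough. Then for all $t\ge0$,*
$$\operatorname{dist}(\mu_t,\mathcal G)\le Cd,\qquad \|X_t\|_4\le\|X_0\|_4+3M,\qquad|\dot\theta_t-1|\le Cd .$$

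*Proof.* Let $(\zeta,\chi)$ solve
$$d\zeta=-k\zeta\,dt+\sqrt{2uk}\,dB,\qquad c\,\dot\chi=\zeta-b\chi,$$
with $(\zeta_0,\chi_0)\sim q$ optimally coupled to $(\xi_0,\eta_0)$. This Gaussian process has law $q$ at all times, because $\Gamma$ satisfies the stationarity equations $\Gamma_{11}=u$, $(kc+b)\Gamma_{12}=\Gamma_{11}$ and $b\Gamma_{22}=\Gamma_{12}$.

Put $w=\xi-\zeta$, $v=\eta-\chi$ and $A=x+\zeta$, so that $X=A+w$. By (8),
$$\dot w=\phi(A+w)-\phi(A)-kw+R,\qquad c\,\dot v=w-bv,$$
where $R=\phi(A)-\mathbf E\phi(X)-\eta$.

Let $\tau$ be the first time at which $\operatorname{dist}(\mu_t,\mathcal G)=\varepsilon_0$ or $\|X_t\|_4=\|X_0\|_4+3M$. Up to time $\tau$ we have $\mu_t\in\mathcal U_{\varepsilon_0}$, so $\|A_t\|_4\le M$ and $\|R_t\|_2\le C$. Then (5) and the equation for $v$ give
$$\|w_t\|_2\le Cd,\qquad \|v_t\|_2\le\|v_0\|_2+b^{-1}\sup_{s\le t}\|w_s\|_2\le Cd,$$
$$\|X_t\|_4\le M+\|w_0\|_4+Ck^{-1/4}\le\|X_0\|_4+2M+Ck^{-1/4}.$$

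Hence $W(\tilde\mu_t,q)\le Cd$, and $|r|\le Cd$ by (11). By (9), $\frac d{dt}|\rho|\le-\frac\lambda2|\rho|+Cd$ almost everywhere, so $|\rho_t|\le Cd$. Now (3) gives $\operatorname{dist}(\mu_t,\mathcal G)\le Cd$, and (9) gives $|\dot\theta_t-1|\le Cd$.

For small $d$ these bounds exclude both equalities defining $\tau$. So $\tau=\infty$. ∎

## 4. The monotonicity formula

**Lemma 3.** *For each $\kappa\in(0,\kappa_*)$ there is $\varepsilon\in(0,\varepsilon_0]$ such that the following holds for $k\ge1/\varepsilon$. Let $\mu,\mu'$ be solutions that stay in $\mathcal U_\varepsilon$, with any phases $\theta,\theta'$. Put $N_t=N(\mu_t,\mu'_t)$ and $\psi_t=\theta_t-\theta'_t$. Then for $j=1,2$ the function*
$$t\longmapsto e^{2\kappa t}\,(N_t^2-j\,\psi_t^2)$$
*is nonincreasing.*

The phase difference $\psi$ need not be small.

*Proof.* Fix a time $s$. Couple $\tilde\mu_s$ and $\tilde\mu'_s$ optimally, and from then on drive both processes by the same Brownian motion. Put
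$$p=\|\Delta\xi\|_2,\qquad D^2=\psi^2+(\Delta\rho)^2,\qquad L=(\Delta\rho)^2+p^2+c\|\Delta\eta\|_2^2-j\psi^2 .$$
Then $L_t\ge N_t^2-j\psi_t^2$ for $t\ge s$, with equality at $t=s$. So it suffices to prove $\frac12\dot L+\kappa L\le0$.

For the fluctuations, (8), (4) and $\mathbf E\Delta\xi=0$ give

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\big(p^2+c\|\Delta\eta\|_2^2\big)
&=-kp^2-b\|\Delta\eta\|_2^2+\mathbf E\big[\Delta\xi\,(1-Q)(\Delta\xi+\Delta x)\big]\\
&\le-(k-1)p^2-b\|\Delta\eta\|_2^2+CpD,
\end{aligned}
$$

because $Q\ge0$, $\|Q\|_2\le C$ and $|\Delta x|\le CD$.

For the means, subtract the two copies of (9). The function $\rho^2G$ has Lipschitz constant $O(\varepsilon)$ on the whole strip $\theta\in\mathbb R$, $|\rho|\le\min(C\varepsilon,\rho_0)$. Together with (11), this gives
$$|\dot\psi|+|\Delta\dot\rho+\lambda\Delta\rho|\le C(\varepsilon D+p).$$

Combining the two estimates, and writing $g=\min(\kappa,\lambda-\kappa)>0$, we get

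$$
\begin{aligned}
\tfrac12\dot L+\kappa L
&\le-(\lambda-\kappa)(\Delta\rho)^2-j\kappa\psi^2-(k-1-\kappa)p^2-(b-c\kappa)\|\Delta\eta\|_2^2+C(\varepsilon D^2+pD)\\
&\le-(g-C\varepsilon)D^2+CpD-(k-1-\kappa)p^2 .
\end{aligned}
$$

This is nonpositive once $C\varepsilon\le g/2$ and $k-1-\kappa\ge C^2/(2g)$. ∎

**Corollary 4.** *In the setting of Lemma 3:*

*(a) If $\psi_\tau=0$, then $2\psi_t^2\le N_t^2\le2e^{-2\kappa t}N_0^2$ for $0\le t\le\tau$. In particular, $W(\mu_t,\mu_t')\le Ce^{-\kappa t}N_0$ on $[0,\tau]$.*

*(b) If both solutions are defined and lie in $\mathcal U_\varepsilon$ for all $t\in\mathbb R$, then $N_t\le|\psi_t|$.*

*Proof.* (a) Lemma 3 with $j=2$ on $[t,\tau]$ gives $N_t^2-2\psi_t^2\ge0$. With $j=1$ on $[0,t]$ it then gives
$$\tfrac12N_t^2\le N_t^2-\psi_t^2\le e^{-2\kappa t}N_0^2 .$$
The bound on $W$ follows from (10).

(b) For $s<t$ we have $N_t^2-\psi_t^2\le e^{-2\kappa(t-s)}N_s^2$. Since $N$ is bounded, we may let $s\to-\infty$. ∎

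## 5. Proof of the theorem

### Existence

Take $\kappa=\kappa_*/2$ and $k$ large, and let $\mu_0=\mathcal N(\gamma(0),\Gamma)$ with $\theta_0=0$. By Lemma 2, for all $t\ge0$,

$$
\operatorname{dist}(\mu_t,\mathcal G)\le C/k,\qquad\|X_t\|_4\le4M,\qquad|\dot\theta_t-1|\le C/k\le\tfrac12 . \tag{12}
$$

Define $t_n$ by $\theta_{t_n}=nT$. Then $t_{n+1}-t_n=T+O(1/k)$.

For $l>n$, compare $\mu_t$ with $\mu'_t=\mu_{t+t_l-t_n}$, using the phase $\theta'_t=\theta_{t+t_l-t_n}-(l-n)T$. The two phases agree at time $t_n$. Corollary 4(a) gives
$$W(\mu_{t_n},\mu_{t_l})\le Ce^{-\kappa t_n}.$$
So $\mu_{t_n}$ converges to some $\nu_0\in\mathcal P_2$. Let $\nu$ be the solution starting from $\nu_0$.

Along a subsequence, $t_{n+1}-t_n$ converges to some $P=T+O(1/k)$. Continuity of the semiflow gives
$$\nu_P=\lim_n\mu_{t_{n+1}}=\nu_0 .$$
Extend $\nu$ periodically to $\mathbb R$.

Since $\nu_t=\lim_n\mu_{t_n+t}$ for $t\ge0$, the solution $\nu$ inherits the first two bounds in (12), the second by Fatou's lemma. Its phase $\vartheta$ satisfies the third, by (9) and (11). Hence $\nu$ is not constant. Over any period $\vartheta$ increases by at least $T$, so every period is at least $T-O(1/k)>P/2$. Thus $P$ is the least period. Returning to the original time proves part 1.

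### Stability

Fix $\kappa\in(0,\kappa_*)$. Let $\nu$ be any time shift of the periodic solution, and put $d=W(\mu_0,\nu_0)$. We claim that if $d+1/k$ is small enough, depending on $\kappa$, then there is $h$ with

$$
|h|\le Cd,\qquad W(\mu_t,\nu_{t+h})\le Cd\,e^{-\kappa t}\quad\text{for all }t\ge0. \tag{13}
$$

Part 2 follows by taking for $\nu_0$ a point of the compact set $\mathcal C$ closest to $\mu_0$.

Corollary 4(b), applied to two shifts of $\nu$, and then (10) give

$$
N(\nu_s,\nu_{s'})\le|\vartheta_s-\vartheta_{s'}|,\qquad W(\nu_s,\nu_{s'})\le C|s-s'| . \tag{14}
$$

*First suppose that $\|X_0\|_4\le5M$.* By Lemma 2, $\mu$ stays in the set $\mathcal U_\varepsilon$ of Lemma 3. By (10), we can choose its phase $\theta$ so that
$$N(\mu_0,\nu_0)+|\theta_0-\vartheta_0|\le Cd.$$

Fix $\tau>0$. Since $\dot\vartheta\ge\frac12$, there is $h=h(\tau)$ with $\vartheta_{\tau+h}=\theta_\tau$. So Corollary 4(a) applies to $\mu_t$ and $\nu_{t+h}$, with $N_0=N(\mu_0,\nu_h)$. At $t=0$ it gives $|\theta_0-\vartheta_h|\le N_0/\sqrt2$. By the triangle inequality and (14),
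$$N_0\le N(\mu_0,\nu_0)+|\vartheta_0-\vartheta_h|\le Cd+|\theta_0-\vartheta_h|\le Cd+N_0/\sqrt2 .$$
Hence $N_0\le Cd$, and $|h|\le2|\vartheta_h-\vartheta_0|\le Cd$.

Corollary 4(a) now gives (13) for $t\le\tau$. Let $\tau\to\infty$ along a sequence for which $h(\tau)$ converges. This gives (13) for all $t$.

*Now let $\mu_0\in\mathcal P_2$, with no further moment assumption.* Couple $\mu_0$ and $\nu_0$ optimally. For small $d$, inequality (6) gives
$$\sup_{t\le1}W(\mu_t,\nu_t)\le e\,d,\qquad\int_0^1\mathbf E(\Delta X_s)^4\,ds\le6e^2d^2<M^4 .$$
So at some time $s\le1$ we have $\|X_s\|_4\le4M+M=5M$.

The first case, applied to $\mu_s$ and $\nu_s$, gives $h$ with $|h|\le Cd$ for which (13) holds when $t\ge s$. For $t\le s$, (14) gives
$$W(\mu_t,\nu_{t+h})\le e\,d+C|h|\le Cd.$$
Since $e^{-\kappa t}\ge e^{-\kappa_*}$ on $[0,1]$, this proves (13) and the theorem. ∎

## References

[LP20] E. Luçon and C. Poquet, *Emergence of oscillatory behaviors for excitable systems with noise and mean-field interaction: a slow-fast dynamics approach*, Comm. Math. Phys. 373 (2020), 907–969.

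[LP21a] E. Luçon and C. Poquet, *Periodicity induced by noise and interaction in the kinetic mean-field FitzHugh–Nagumo model*, Ann. Appl. Probab. 31 (2021), 561–593; arXiv:1811.00305.

[LP21b] E. Luçon and C. Poquet, *Existence, stability and regularity of periodic solutions for nonlinear Fokker–Planck equations*, arXiv:2107.02468.

[MS88] J. Mallet-Paret and G. R. Sell, *Inertial manifolds for reaction diffusion equations in higher space dimensions*, J. Amer. Math. Soc. 1 (1988), 805–866.

[Sc86] M. Scheutzow, *Periodic behavior of the stochastic Brusselator in the mean-field limit*, Probab. Theory Related Fields 72 (1986), 425–462.

[Sm80] R. A. Smith, *Existence of periodic orbits of autonomous ordinary differential equations*, Proc. Roy. Soc. Edinburgh Sect. A 85 (1980), 153–172.

[V09] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
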